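\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\dc{dd^c}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\uu{\underline{u}}

\begin{document}

\title[Monge-Amp\`ere flows in big classes]{An Elliptic Construction of Pluripotential\\ Monge-Amp\`ere Flows in Big Cohomology Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Q.-T.~Dang's theorem that the Perron envelope of a complex Monge-Amp\`ere flow in big cohomology classes is a pluripotential solution, locally Lipschitz and semi-concave in time. Only elliptic pluripotential theory is used. Both time estimates follow from one convexity lemma, and the equation follows from a balayage performed at a single time. The proof also shows that the equation holds on every time slice.
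\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The analytic Minimal Model Program of Song and Tian \cite{ST} requires running the K\"ahler-Ricci flow past its singular times. On a fixed manifold this leads to complex Monge-Amp\`ere flows in classes that are big but not nef. Guedj, Lu and Zeriahi built a pluripotential theory of such flows in domains of $\C^n$ \cite{GLZ1} and in semipositive big classes \cite{GLZ2}, and Dang \cite{Dang} treated general big classes. The aim of this paper is to give a simpler proof of Dang's main theorem, one that does not depend on any of this parabolic theory.

\subsection*{Assumptions and Notations}
Our hypotheses are those of \cite{Dang}. Let $(X,\Theta)$ be a compact K\"ahler manifold of dimension $n$, let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, and let $\Omega$ be the ample locus of that class. Fix $0<T<+\infty$ (for $T=+\infty$ see Remark~\ref{rem:infinite}), and write $X_T=(0,T)\times X$ and $\Omega_T=(0,T)\times\Omega$. The data are:
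\begin{itemize}
\item a smooth family $(\omega_t)_{0\le t<T}$ of closed real $(1,1)$-forms with
\[
\omega_t\ge g(t)\theta,\qquad -\Theta\le\omega_t,\ \dot\omega_t,\ \ddot\omega_t\le\Theta,
\]
where $g$ is smooth, positive and nondecreasing on $[0,T]$;
\item a measure $\mu=f\,dV$, where $dV$ is a smooth volume form, $f\in L^p(dV)$ for some $p>1$, and $f>0$ almost everywhere;
\item a continuous function $F(t,x,r)$ on $[0,T]\times X\times\R$ that is nondecreasing in $r$, convex in $(t,r)$, and Lipschitz in $(t,r)$ uniformly in $x$;
\item an $\omega_0$-psh function $\f_0$ with minimal singularities.
\end{itemize}
We write $u_t=u(t,\cdot)$ and abbreviate $F(t,\cdot,u_t(\cdot))$ to $F(t,u_t)$. The letter $C$ stands for positive constants that depend only on the data. The flow is
\begin{equation}\label{cmaf}\tag{CMAF}
dt\wedge(\omega_t+\dc u_t)^n=e^{\dot u_t+F(t,u_t)}\,dt\wedge d\mu\quad\text{in }\Omega_T .
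\end{equation}
Subsolutions are defined in Section~\ref{sec:sub}. The estimates involve a weight $w\ge1$, fixed in \eqref{weight}, which is locally bounded in $\Omega$.

\begin{bigthm}\label{A}
The upper envelope $U$ of the subsolutions of \eqref{cmaf} with initial data $\f_0$ is a pluripotential solution. It is locally uniformly Lipschitz and locally uniformly semi-concave in $t\in(0,T)$. More precisely:
\begin{enumerate}
\item for each $x\in\Omega$ we have $t\,|\partial_tU(t,x)|\le Cw(x)$ and $t^2\partial_t^2U(t,x)\le Cw(x)$ as distributions on $(0,T)$;
\item $U_t\to\f_0$ in $L^1(X)$ and pointwise in $\Omega$ as $t\to0$, and the extension of $U$ by $\f_0$ is upper semi-continuous on $[0,T)\times X$;
\item for \emph{every} $t\in(0,T)$, the derivative $\dot U_t$ exists almost everywhere in $\Omega$, and $(\omega_t+\dc U_t)^n=e^{\dot U_t+F(t,U_t)}\mu$ in $\Omega$.
\end{enumerate}
\end{bigthm}

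This is \cite[Theorem A]{Dang} with its accompanying estimates, except that the equation is obtained there for almost every $t$. We do not revisit the uniqueness theorem or the geometric applications of that paper.

The proof in \cite{Dang} ends with a balayage in cylinders $(0,T)\times B$. It therefore needs both the solution of the parabolic Cauchy-Dirichlet problem and the parabolic comparison principle of \cite{GLZ1}. The former rests in turn on $\mathcal C^{1,1}$ estimates in the ball and on an approximation procedure. The later constructions that we know of also go through a parabolic existence theorem: Kang \cite{Kang} approximates by the flows of \cite{GLZ2}, and Sun \cite{Sun}, for Hessian flows, approximates by smooth solutions. We solve no auxiliary parabolic problem and use no parabolic comparison principle. The argument has three steps.
\begin{itemize}
\item The problem is convex and has a strict subsolution. Hence a function that is a subsolution up to an error $\e$ lies below $U+C\e w$ (Lemma~\ref{lem:stab}). Applied to $s^{-1}v_{st}$ and to $\frac12(U_{(1+a)t}+U_{(1-a)t})$, this gives the two time estimates.
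\item Jensen's inequality in time shows that $U$ is a subsolution. The auxiliary Lipschitz classes and the approximation of $\f_0$ used in \cite{Dang} are not needed.
\item Suppose that the equation failed at a time $t_0$. Elliptic balayage would then give a function $W$ that exceeds $U_{t_0}$ somewhere. Up to small corrections, the midpoint $\frac12(U_{t_0+2s}+W)$ is a subsolution at time $t_0+s$, and comparing it with $U$ contradicts the Lipschitz bound (Proposition~\ref{prop:test}).
\end{itemize}

Several ingredients are borrowed. Rescaling time to obtain Lipschitz and semi-concavity bounds comes from \cite{GLZ1,Dang}, and goes back to B\'enilan and Crandall \cite{BC} for homogeneous equations. The barriers in Lemma~\ref{lem:barrier} and Proposition~\ref{prop:initial}, and the use of total mass in Lemma~\ref{lem:bound}, are adapted from \cite[Section 2]{Dang}. Lemma~\ref{lem:stab} is the usual consequence of Slater's condition in convex optimization. Contradicting maximality by a local bump is Perron's method as in Ishii \cite{Ish}, and dyadic summation of second differences is a classical device from the study of the Zygmund class. The main new point is the midpoint competitor of Proposition~\ref{prop:test}, which we have not found in the literature.

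\subsection*{Organization of the paper}
Section~\ref{sec:prel} lists the elliptic results we use and defines subsolutions. Section~\ref{sec:env} establishes the properties of the envelope. Section~\ref{sec:exist} shows that it solves the equation.

\section{Preliminaries}\label{sec:prel}

\subsection{Elliptic Monge-Amp\`ere operators}
Since $\mu$ and $dV$ have the same null sets, ``a.e.'' refers to either measure. We use freely the following standard facts \cite{GZ}. An inequality between quasi-psh functions that holds a.e.\ holds everywhere. The $\Theta$-psh functions with supremum $0$ form a compact subset of $L^q(dV)$ for every $q<\infty$, so they are bounded in $L^1(\mu)$. If $\Theta$-psh functions $u_j$ converge in $L^1$ to a $\Theta$-psh function $u$ and $x_j\to x$, then $\limsup u_j(x_j)\le u(x)$ (Hartogs' lemma). If $u$ is $\omega_t$-psh and locally bounded in $\Omega$, then
\begin{equation}\label{mass}
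\int_\Omega(\omega_t+\dc u)^n\le\int_X\Theta^n .
\end{equation}

We also need four local results. In them $u,v$ are bounded psh functions on a ball $B\subset\C^n$.
\begin{itemize}
\item[(E1)] \cite{BT76,BT82} The operator $(\dc\,\cdot)^n$ is continuous under locally uniform convergence and under bounded monotone a.e.\ convergence. If $(\dc u)^n\le(\dc v)^n$ and $\liminf_{z\to\partial B}(u-v)\ge0$, then $u\ge v$.
\item[(E2)] (Demailly; see \cite[Chapter 3]{GZ})
\[
(\dc\max(u,v))^n\ge \mathbf 1_{\{u\ge v\}}(\dc u)^n+\mathbf 1_{\{u<v\}}(\dc v)^n.
\]
\item[(E3)] \cite[Theorem 1.3]{Din} If $(\dc u)^n\ge f_1\mu$ and $(\dc v)^n\ge f_2\mu$ with $f_1,f_2\ge0$, then $(\dc u)^k\wedge(\dc v)^{n-k}\ge f_1^{k/n}f_2^{1-k/n}\mu$ for $0\le k\le n$.
\item[(E4)] \cite{Kol} Given $0\le f_1\in L^p(B)$ and $\phi\in\mathcal C^0(\partial B)$, there is a psh function, continuous on $\bar B$, with boundary values $\phi$ and Monge-Amp\`ere measure $f_1\,dV$.
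\end{itemize}

Let $R$ be a closed positive $(1,1)$-current with locally bounded potentials on an open subset of $\Omega$. We write the absolutely continuous part of $R^n$ as $e^{\cL(R)}\mu$. Thus $R^n\ge e^h\mu$ if and only if $\cL(R)\ge h$ a.e. The operator $\cL$ is nondecreasing in $R$, and
\begin{equation}\label{concave}
\begin{gathered}
\cL(sR)=\cL(R)+n\log s\qquad(s>0),\\
\cL\big((1-\lambda)R+\lambda R'\big)\ge(1-\lambda)\cL(R)+\lambda\cL(R')\qquad(0<\lambda<1).
\end{gathered}
\end{equation}
For the inequality, expand the $n$-th power, apply (E3) to each term, and use the convexity of the exponential.

The next lemma is the classical elliptic balayage.

\begin{lemma}\label{lem:bal}
Let $B\Subset D$ be coordinate balls, $h$ a bounded Borel function, and $u\le0$ a bounded psh function on $D$ with $(\dc u)^n\ge e^h\mu$. Then there is a psh function $\hat u$ on $D$ such that $u\le\hat u\le0$, $\hat u=u$ outside $B$, and $(\dc\hat u)^n=e^h\mu$ in $B$.
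\end{lemma}

\begin{proof}
Take continuous functions $\phi_j\le0$ decreasing to $u$ on $\partial B$. By (E4), solve $(\dc u_j)^n=e^h\mu$ in $B$ with boundary values $\phi_j$. By (E1), the $u_j$ decrease to a solution $\hat u$ with $u\le\hat u\le0$. At each $\zeta\in\partial B$ we have $\limsup_{z\to\zeta}\hat u(z)\le\inf_j\phi_j(\zeta)=u(\zeta)$. Hence the extension of $\hat u$ by $u$ is psh.
\end{proof}

Bigness is used only through two $\theta$-psh functions $\chi,\rho\le0$, both locally bounded in $\Omega$. By \cite[Theorem 3.17]{Bou} we can choose $\chi$ with $\theta+\dc\chi\ge2\delta_0\Theta$ for some $\delta_0>0$. By \cite[Theorem 4.1]{BEGZ} we can choose $\rho$ with minimal singularities such that $(\theta+\dc\rho)^n$ is a positive constant multiple of $\mu$. Put
\begin{equation}\label{weight}
\psi=\tfrac12(\rho+\chi),\qquad w=1-\psi,\qquad R_0=\tfrac12(\theta+\dc\rho).
\end{equation}
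Then $\theta+\dc\psi\ge R_0+\delta_0\Theta$, the function $\cL(R_0)$ is a finite constant, and $w\in L^1(\mu)$.

\subsection{Parabolic potentials}

\begin{definition}
Let $0<S\le T$. A \emph{potential} on $(0,S)$ is a Borel function $v:(0,S)\times X\to[-\infty,+\infty)$ with two properties:
\begin{itemize}
\item each slice $v_t$ is quasi-psh on $X$ and locally bounded in $\Omega$;
\item for each compact $J\times K\subset(0,S)\times\Omega$, with $J$ an interval, there is $\kappa$ such that $t\mapsto v(t,x)-\kappa t$ is nonincreasing on $J$ for all $x\in K$.
\end{itemize}
\end{definition}

As in \cite{Dang}, the bound on the time derivative is one-sided, so a potential may jump downwards in time. By Lebesgue's theorem on monotone functions, the pointwise derivative $\dot v$ exists a.e., and for $x\in\Omega$ and $0<a<b<S$,
\begin{equation}\label{ftc}
v_b(x)-v_a(x)\le\int_a^b\dot v_t(x)\,dt .
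\end{equation}

\subsection{Pluripotential subsolutions}\label{sec:sub}
It is useful to allow an error, of either sign, in the definition.

\begin{definition}\label{def:sub}
Let $\e\in\R$. A potential $v$ on $(0,S)$ is an \emph{$\e$-subsolution} if
\begin{itemize}
\item[(a)] $\omega_t+\e\Theta+\dc v_t\ge0$ on $X$ for every $t$;
\item[(b)] $\cL(\omega_t+\e\Theta+\dc v_t)\ge\dot v_t+F(t,v_t)-\e w$ a.e.\ in $\Omega$, for a.e.\ $t$;
\item[(c)] $\limsup_{t\to0}v_t\le\f_0+\e w$ in $\Omega$.
\end{itemize}
A \emph{subsolution} is a $0$-subsolution. We denote by $\cS$ the set of subsolutions on $(0,T)$, and by $U=\sup_{v\in\cS}v$ their upper envelope.
\end{definition}

An $\e$-subsolution is also an $\e'$-subsolution for every $\e'\ge\e$. When $\e=0$, condition (b) is equivalent to the inequality $\ge$ between the two measures in \eqref{cmaf}. To see this, test against products $\lambda(t)\eta(x)$ with $\eta$ in a countable dense family. A \emph{solution} is a subsolution for which the two measures are equal.

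\begin{remark}\label{rem:class}
The subsolutions of \cite{Dang} satisfy slightly more. They are upper semi-continuous on $X_T$, they satisfy (c) on all of $X$, and their one-sided bound in time has the form $\kappa_J(1-\rho-\chi)$. (That bound is understood for every $x\in\Omega$, as explained there after Definition 1.4.) They therefore form a subset of $\cS$. By Theorem~\ref{A}, $U$ belongs to this subset, so the two envelopes coincide.
\end{remark}

\begin{lemma}\label{lem:ops}
\leavevmode
\begin{enumerate}
\item If $u$ is an $\e$-subsolution, $v$ is an $\e'$-subsolution and $0<\lambda<1$, then $(1-\lambda)u+\lambda v$ is a $((1-\lambda)\e+\lambda\e')$-subsolution.
\item The maximum of two subsolutions is a subsolution. The same holds locally for conditions {\rm(a)} and {\rm(b)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{concave} and the convexity of $F$ in $r$. For the second, let $m=\max(u,v)$. At almost every point, $u$, $v$ and $m$ are all differentiable in $t$. If $u\ge v$ at such a point, then $m-u$ attains its minimum $0$ there, so $\dot m=\dot u$. In the same way $\dot m=\dot v$ if $u<v$. Now apply (E2).
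\end{proof}

\section{The envelope of subsolutions}\label{sec:env}

\subsection{A strict subsolution}

\begin{lemma}\label{lem:barrier}
For suitable constants $A,c>0$, the function
\[
\uu_t=g(t)\psi-(1+t)(A+cw)
\]
is a $(-c)$-subsolution on $(0,T)$. It is nonincreasing in $t$, and it satisfies $-Cw\le\uu\le0$, $\uu_0\le\f_0$ and
\begin{equation}\label{barrier}
\cL(\omega_t-c\Theta+\dc\uu_t)\ge-C_0
\end{equation}
for some constant $C_0$.
\end{lemma}

\begin{proof}
If $c$ is small, then
\begin{align*}
\omega_t-c\Theta+\dc\uu_t&\ge\big(g(t)+c(1+t)\big)(\theta+\dc\psi)-c(1+t)\theta-c\Theta\\
&\ge g(0)(R_0+\delta_0\Theta)-c(1+t)\theta-c\Theta\ \ge\ g(0)R_0 .
\end{align*}
This gives (a), and also \eqref{barrier} with $C_0$ independent of $A$. Since $\uu\le0$ and $\dot\uu\le-A-cw$, condition (b) holds when $A\ge C_0+\max F(\cdot,\cdot,0)$. Finally, $g(0)\psi$ is $\omega_0$-psh and $\f_0$ has minimal singularities. So $g(0)\psi-A\le\f_0$ for large $A$, which is (c).
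\end{proof}

Let $\cS'=\{v\in\cS:v\ge\uu\}$. This set contains $\uu$, and $U=\sup_{v\in\cS'}v$ by Lemma~\ref{lem:ops}.

\begin{lemma}\label{lem:bound}
Every $v\in\cS'$ satisfies $v\le C$ and, with the convention $v_0=\f_0$,
\begin{equation}\label{integral}
\int_X(v_b-v_a)^+\,d\mu\le C(b-a),\qquad 0\le a<b<T.
\end{equation}
In particular $-Cw\le\uu\le U\le C$.
\end{lemma}

\begin{proof}
We have $F(t,v_t)\ge F(t,\uu_t)\ge-Cw$. Since $y\le e^y$, it follows that $(\dot v_t)^+\le e^{\dot v_t+F(t,v_t)}+Cw$. By (b) and \eqref{mass}, we get $\int(\dot v_t)^+d\mu\le C$ for a.e.\ $t$. For $a>0$, \eqref{integral} now follows from \eqref{ftc}. For $a=0$ it follows from (c) and Fatou's lemma. In particular $\int v_t\,d\mu\le C$. As $v_t-\sup_Xv_t$ is bounded in $L^1(\mu)$, we obtain $\sup_Xv_t\le C$.
\end{proof}

\begin{lemma}\label{lem:stab}
If $\e\ge0$ and $v$ is an $\e$-subsolution on $(0,S)$, then
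\[
v\le U+C\e w\quad\text{in }(0,S)\times\Omega .
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:ops} and~\ref{lem:barrier}, $u=(cv+\e\uu)/(c+\e)$ is a subsolution on $(0,S)$. For $S'<S$, consider the function equal to $\max(u,\uu)$ for $t\le S'$ and to $\uu$ for $t>S'$. It belongs to $\cS$, because its jump at $S'$ is downwards. Hence $u\le U$ for $t<S$, that is, $v\le U+\frac{\e}{c}(U-\uu)$. Conclude by Lemma~\ref{lem:bound}.
\end{proof}

\subsection{Lipschitz regularity in time}
Let $U_t^*$ be the upper semi-continuous regularization of the slice $U_t$. It is $\omega_t$-psh and equal to $U_t$ a.e. By Choquet's lemma and Lemma~\ref{lem:ops}, for any countable set of times there is an increasing sequence in $\cS'$ whose slices at those times converge a.e.\ to the slices of $U^*$.

\begin{proposition}\label{prop:lip}
For all $a,b\in(0,T)$ we have $|U_b^*-U_a^*|\le Cw\,|\log(b/a)|$ in $\Omega$.
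\end{proposition}

\begin{proof}
Let $v\in\cS'$ and $\frac12\le s\le2$, and put $u_t=s^{-1}v_{st}$ for $t<\min(T,T/s)$. Then $\dot u_t=\dot v_{st}$. Since $s^{-1}\omega_{st}\le\omega_t+C|s-1|\Theta$, we have
\[
\omega_t+C|s-1|\Theta+\dc u_t\ge s^{-1}(\omega_{st}+\dc v_{st})\ge0 .
\]
As $|v|\le Cw$ and $F$ is Lipschitz, the value of $\cL$ on this current is at least
\[
\dot v_{st}+F(st,v_{st})-n\log s\ge\dot u_t+F(t,u_t)-C|s-1|w .
\]
Moreover $\limsup_{t\to0}u_t\le s^{-1}\f_0\le\f_0+C|s-1|w$. So $u$ is a $C|s-1|$-subsolution, and Lemma~\ref{lem:stab} gives $v_{st}\le U_t+C|\log s|\,w$.

Take the supremum over $v$ and iterate. For all $a,b$ we obtain
\[
U^*_b+C|\log(b/a)|\,\psi\le U^*_a+C|\log(b/a)|\quad\text{a.e.}
\]
Both sides are quasi-psh, so the inequality holds everywhere.
\end{proof}

\subsection{Behavior at initial time}

\begin{proposition}\label{prop:initial}
As $t\to0$, $U_t^*\to\f_0$ in $L^1(X)$ and pointwise in $\Omega$. With $U_0^*=\f_0$, the function $U^*$ is upper semi-continuous on $[0,T)\times X$.
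\end{proposition}

\begin{proof}
For $0<\e<1$ and $t<\min(c\e,T)$, put
\[
v_t=(1-\e)\f_0+\e\uu_t-(C_1-n\log\e)t .
\]
Since $(1-\e)(\omega_t-\omega_0)\ge-c\e\Theta$, we have $\omega_t+\dc v_t\ge\e(\omega_t-c\Theta+\dc\uu_t)$. By \eqref{barrier}, $\cL(\omega_t+\dc v_t)\ge n\log\e-C_0$. On the other hand $\dot v\le n\log\e-C_1$ and $v\le\sup\f_0^+$. So $v$ is a subsolution for a large constant $C_1$ independent of $\e$, and $v\le U$ by Lemma~\ref{lem:stab}. Taking $\e=2t/c$, we find for small $t$ that
\begin{equation}\label{lower}
U_t^*\ge\f_0-Ct\,(w+|\log t|)\quad\text{in }\Omega .
\end{equation}

Next apply \eqref{integral} to a sequence in $\cS'$ that increases a.e.\ to $U_t^*$ at time $t$. This gives $\int(U_t^*-\f_0)^+d\mu\le Ct$. With \eqref{lower}, it shows that $U_t^*\to\f_0$ in $L^1(\mu)$, and hence in $L^1(dV)$ by compactness. By Proposition~\ref{prop:lip}, the map $t\mapsto U_t^*$ is therefore $L^1$-continuous on $[0,T)$. Hartogs' lemma then gives upper semi-continuity. Pointwise convergence follows from this and \eqref{lower}.
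\end{proof}

\subsection{The subsolution property}

\begin{proposition}\label{prop:sub}
We have $U=U^*\in\cS$. Moreover, for every $t\in(0,T)$,
\begin{equation}\label{subineq}
\cL(\omega_t+\dc U_t)\ge\liminf_{a\nearrow t}\frac{U_t-U_a}{t-a}+F(t,U_t)\quad\text{a.e.\ in }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
Choose an increasing sequence $v^j\in\cS'$ whose limit $v\le U^*$ satisfies $v_b=U_b^*$ a.e.\ for every rational $b$. For any $t$ and any rational $b>t$, \eqref{integral} gives $\int(U_b^*-v_t)^+d\mu\le C(b-t)$. Letting $b\searrow t$, we see that $v_t=U_t^*$ a.e.\ for \emph{every} $t$.

Let $0\le\eta\in\mathcal C^0_c(\Omega)$ and $0<a<t<T$. Condition (b), Jensen's inequality in time and \eqref{ftc} give
\begin{multline*}
\frac1{t-a}\int_a^t\!\!\int_\Omega\eta\,(\omega_\tau+\dc v^j_\tau)^n\,d\tau\\
\ge\int_\Omega\eta\exp\left(\frac{v^j_t-v^j_a}{t-a}+\frac1{t-a}\int_a^tF(\tau,v^j_\tau)\,d\tau\right)d\mu .
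\end{multline*}
By (E1), \eqref{mass} and dominated convergence, the same inequality holds with $U^*$ in place of $v^j$.

Now let $a\nearrow t$. By Proposition~\ref{prop:lip}, $U_\tau^*\to U_t^*$ locally uniformly in $\Omega$ as $\tau\to t$. So the left side tends to $\int\eta\,(\omega_t+\dc U_t^*)^n$, and Fatou's lemma on the right yields \eqref{subineq} for $U^*$. Together with Propositions~\ref{prop:lip} and~\ref{prop:initial}, this shows that $U^*\in\cS$. Hence $U^*\le U\le U^*$.
\end{proof}

\subsection{Semi-concavity in time}

\begin{proposition}\label{prop:scc}
For each $x\in\Omega$, the function $t\mapsto U(t,x)+Cw(x)\log t$ is concave on $(0,T)$.
\end{proposition}

\begin{proof}
Let $0<a\le\frac12$ and $s_\pm=1\pm a$, and put $v_t=\frac12(U_{s_+t}+U_{s_-t})$ for $t<T/s_+$. The weights $\lambda_\pm=s_\pm/2$ add up to $1$ and satisfy
\[
\sum_\pm\lambda_\pm\dot U_{s_\pm t}=\dot v_t,\qquad\sum_\pm\lambda_\pm s_\pm=1+a^2,\qquad\sum_\pm\lambda_\pm\log s_\pm\le a^2 .
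\]
Since $\ddot\omega_t\le\Theta$, we have
\[
\omega_t+a^2T^2\Theta+\dc v_t\ge\sum_\pm\lambda_\pm\, s_\pm^{-1}(\omega_{s_\pm t}+\dc U_{s_\pm t})\ge0 .
\]
By \eqref{concave}, Proposition~\ref{prop:sub} and the convexity of $F$, the value of $\cL$ on this current is at least
\[
\dot v_t-na^2+F\Big((1+a^2)t,\ v_t+\tfrac a2(U_{s_+t}-U_{s_-t})\Big).
\]
By Proposition~\ref{prop:lip}, this is at least $\dot v_t+F(t,v_t)-Ca^2w$. Also $v_t\to\f_0$ as $t\to0$. So $v$ is a $Ca^2$-subsolution, and Lemma~\ref{lem:stab} gives
\[
U_{t+at}+U_{t-at}-2U_t\le Ca^2w .
\]
As $U(\cdot,x)$ is continuous, it follows that $\partial_t^2U\le Cw/t^2$ in the sense of distributions.
\end{proof}

The one-sided derivatives $\partial_t^+U\le\partial_t^-U$ therefore exist everywhere in $\Omega_T$, and they are locally bounded.

\section{Existence of solutions}\label{sec:exist}

Fix $t_0\in(0,T)$ and a ball $D$ that is relatively compact in a coordinate chart of $\Omega$. Put
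\[
h=\partial_t^+U(t_0,\cdot)+F(t_0,U_{t_0}).
\]
This function is bounded on $D$, and $\cL(\omega_{t_0}+\dc U_{t_0})\ge h$ by \eqref{subineq}. We will show that $(\omega_{t_0}+\dc U_{t_0})^n=e^h\mu$.

\subsection{Maximality of a time slice}

\begin{proposition}\label{prop:test}
Let $W$ be a bounded $\omega_{t_0}$-psh function on $D$ such that $\cL(\omega_{t_0}+\dc W)\ge h+\delta$ for some constant $\delta>0$. If $W\le U_{t_0}$ outside a compact set $K\subset D$, then $W\le U_{t_0}$ in $D$.
\end{proposition}

\begin{proof}
Suppose that $M=\sup_D(W-U_{t_0})>0$. Then $m=M-W+U_{t_0}$ satisfies $\inf_Dm=0$, and $m\ge M$ outside $K$. Let $\sigma\ge0$ be a multiple of $|z|^2$ with $\dc\sigma\ge\Theta$ on $D$. For small $s\ge0$, define on $D$
\[
v_{t_0+s}=\tfrac12\big(U_{t_0+2s}+W-M\big)+\tfrac{\delta}{4}s+s^2\sigma .
\]
All terms $O(s)$ below are uniform on $D$. By Proposition~\ref{prop:lip},
\begin{equation}\label{close}
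v_{t_0+s}=U_{t_0+s}-\tfrac12m+O(s).
\end{equation}

\smallskip
\noindent\emph{Step 1: $v$ satisfies {\rm(a)} and {\rm(b)} on $D$ for a short time.}
Since $\ddot\omega_t\le\Theta$,
\[
\omega_{t_0+s}+\dc v_{t_0+s}\ge\tfrac12(\omega_{t_0+2s}+\dc U_{t_0+2s})+\tfrac12(\omega_{t_0}+\dc W)\ge0 .
\]
Semi-concavity gives $\partial_t^+U(t_0,\cdot)\ge\dot U_{t_0+2s}-O(s)$. By \eqref{close} and the monotonicity and Lipschitz continuity of $F$, both $F(t_0,U_{t_0})$ and $F(t_0+2s,U_{t_0+2s})$ are at least $F(t_0+s,v_{t_0+s})-O(s)$. Hence, by \eqref{concave}, for a.e.\ $s$,
\begin{align*}
\cL(\omega_{t_0+s}+\dc v_{t_0+s})&\ge\tfrac12\big(\dot U_{t_0+2s}+F(t_0+2s,U_{t_0+2s})\big)+\tfrac12(h+\delta)\\
&\ge\dot U_{t_0+2s}+F(t_0+s,v_{t_0+s})+\tfrac\delta2-O(s)\\
&=\dot v_{t_0+s}+F(t_0+s,v_{t_0+s})+\tfrac\delta4-O(s).
\end{align*}
So (a) and (b) hold with $\e=0$ for $0<s<s_0$, if $s_0$ is small.

\smallskip
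\noindent\emph{Step 2: $v\le U$.}
By \eqref{close} we have $v_{t_0}\le U_{t_0}$. After shrinking $s_0$, we also have $v_{t_0+s}\le U_{t_0+s}$ outside $K$ for $s<s_0$. Consider the function equal to $\max(U,v)$ on $[t_0,t_0+s_0)\times D$ and to $U$ elsewhere. By Step 1 and Lemma~\ref{lem:ops}, it is a subsolution on $(0,t_0+s_0)$. Lemma~\ref{lem:stab} then gives $v\le U$. Dropping the term $s^2\sigma\ge0$, we obtain
\begin{equation}\label{second}
U_{t_0+2s}-2U_{t_0+s}+U_{t_0}\le m-\tfrac\delta2s\quad\text{in }D,\qquad 0<s<s_0 .
\end{equation}

\smallskip
\noindent\emph{Step 3: the contradiction.}
By Proposition~\ref{prop:lip}, the quotients $q(s)=(U_{t_0+s}-U_{t_0})/s$ satisfy $|q(s)|\le\Lambda$ on $D$ for $0<s\le s_0$, where $\Lambda$ is a constant. Dividing \eqref{second} by $2s$ gives
\[
q(2s)-q(s)\le\frac{m}{2s}-\frac\delta4 .
\]
Sum this over $s=2^{-k}s_0$ for $1\le k\le N$. At every $x\in D$ we get
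\[
-2\Lambda\le\frac{2^N}{s_0}\,m(x)-\frac{N\delta}4 .
\]
Taking the infimum over $x$ yields $N\delta\le8\Lambda$ for every $N$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Assertions (1) and (2) follow from Propositions~\ref{prop:lip}--\ref{prop:scc}, which also show that $U\in\cS$. It remains to prove (3).

Write $\omega_{t_0}=\dc\gamma$ near $\bar D$, with $\gamma$ smooth and normalized so that $u=U_{t_0}+\gamma\le0$. Let $B\Subset D$ be a ball, and let $\hat u$ be given by Lemma~\ref{lem:bal}. Then $\cL(\dc\hat u)\ge h$ in $B$ and in $D\setminus\bar B$, hence a.e.\ in $D$. For $\e>0$, the function $W=(1+\e)\hat u-\gamma$ therefore satisfies
\[
\cL(\omega_{t_0}+\dc W)\ge h+n\log(1+\e)\ \text{ in }D,\qquad W\le U_{t_0}\ \text{ outside }\bar B .
\]
Proposition~\ref{prop:test} gives $(1+\e)\hat u\le u$. Letting $\e\to0$, we get $\hat u=u$, so $(\dc u)^n=e^h\mu$ in $B$.

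Since $t_0$, $D$ and $B$ were arbitrary,
\[
(\omega_t+\dc U_t)^n=e^{\partial_t^+U(t,\cdot)+F(t,U_t)}\mu\quad\text{in }\Omega,\ \text{ for every }t\in(0,T).
\]
Comparing with \eqref{subineq}, we find $\partial_t^-U(t,\cdot)\le\partial_t^+U(t,\cdot)$ a.e.\ in $\Omega$, so the two derivatives agree a.e. This proves (3), and integration in $t$ gives \eqref{cmaf}. By Remark~\ref{rem:class}, $U$ is the envelope considered in \cite{Dang}.\qed

\begin{remark}\label{rem:infinite}
By Lemma~\ref{lem:stab} with $\e=0$, the envelope on $(0,S)$, for $S<T$, is the restriction of the envelope on $(0,T)$. Suppose that $T=+\infty$ and that the hypotheses hold on every bounded interval. The envelopes on bounded intervals then glue to a solution that lies above every subsolution. So Theorem~\ref{A} remains true, with $C$ depending on an upper bound for $t$.
\end{remark}

\end{document}
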